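\documentclass[aps,prb,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\begin{document}
\title{The superfluid density without a conservation law:\\ A two-slab formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When particles can be created or converted, their worldlines end and have no winding number.
We define the superfluid density tensor of such systems as the covariance of the worldline
displacements in two disjoint slabs. The definition applies to every finite-range Hamiltonian
on any periodic lattice. We prove that it reduces exactly to the winding-number formula for
conserved charges, and that it vanishes in the thermodynamic limit at high temperature and in
gapped ground states. The general expression proposed earlier by Rousseau fails the second test.
For the atom-molecule mixture to which it was applied, we show that it stays bounded away from
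zero at every positive density, down to zero temperature, and that no reweighting of hops and
conversions cures this. Finally, we compute the new tensor in gapless phases, and we prove that
it is nonzero for a two-dimensional phase Hamiltonian with no conserved particle number.
\end{abstract}

\maketitle

\section{Introduction}
A superfluid transmits a phase gradient over macroscopic distances, and the superfluid density
measures this ability. For conserved particles it is obtained from the free energy of a twisted
system~\cite{Fisher} or from the variance of the winding number~\cite{PC}. For a mixture it is a
tensor in the species indices~\cite{AB}.

Conversions between species have been harder to treat. The total displacements of atoms and
molecules were first used as pseudo-winding numbers, which led to the report of an incompressible
phase with counterflow~\cite{RD}. Eckholt and Roscilde~\cite{ER} objected that this phase is not
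superfluid and that the individual superfluid densities are undefined. A common practice is
therefore to measure the conserved total winding only~\cite{Parny}. Rousseau~\cite{Rousseau} later
derived expressions intended for arbitrary Hamiltonians, in which additional terms account for the
conversions. A related difficulty occurs in classical clock models, where Kumano
\textit{et al.}~\cite{Kumano} replaced the infinitesimal twist by a finite one. That remedy needs a
discrete symmetry.

In this paper we give an expression that needs no symmetry, Eq.~(\ref{D}), and we establish the
following properties.
\begin{enumerate}
\item For conserved charges it is the winding-number formula, at every size and temperature
[Eq.~(\ref{Winding})]. No condition on the commutator of the Hamiltonian with the position operator
is required.
\item For all species, conserved or not, it vanishes at high temperature and in gapped ground states
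[Eqs.~(\ref{HighT}) and (\ref{Gap})].
\item It cannot be replaced by the variance of a generalized winding number. Local conversion cycles
bound such variances from below, uniformly in the size and down to zero temperature
[Eq.~(\ref{NoGo})]. In particular, the atomic and molecular superfluid densities of
Ref.~\cite{Rousseau} are nonzero in every phase of positive density [Eq.~(\ref{AMbound})].
\item It can be nonzero when no particle number is conserved [Eqs.~(\ref{Dphase}) and (\ref{Rough})].
\end{enumerate}

The closest earlier idea is to identify the superfluid density with the difference between the
longitudinal and transverse current responses~\cite{HM,SWZ}, which has also been used for open
condensates~\cite{Keeling}. Our expression is a real-space, finite-size counterpart of that
difference. It requires no extrapolation in the wave vector, and it is evaluated by counting events
in a path-integral configuration.

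\section{Thought experiment}
Consider a mixture in a ring. We apply a static vector potential to species $\xi$, and we measure
the equilibrium current of species $\zeta$. If both species are conserved, it does not matter where
we apply the field or where we measure. A gauge transformation moves the field, and the current is
the same through every section of the ring.

With conversions, a second kind of current appears. A molecule can split into two atoms, which
advance by one site and recombine, after which the molecule steps back. This cycle restores the
initial state. Nevertheless it displaces the atoms by $+2$ and the molecules by $-1$, so it responds
to a vector potential that acts on one species. The response is local, and it exists in an insulator.

The two kinds of current can be separated by applying the field in one sector of the ring and
measuring in the opposite sector. The local cycles stay where the field is, while a superflow goes
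around the ring. We take the transmitted response as the definition of the superfluid density.

\section{Calculation of the superfluid density tensor}
\subsection{Preliminaries and notations}
We set $\hbar=k_B=1$. The sites $\vec r$ form a $d$-dimensional periodic lattice with arbitrary
primitive vectors and a finite basis. The sample has $L^d$ cells, periodic boundary conditions, and
volume $\Omega=\Omega_0L^d$. We fix a unit vector $\hat e$ along a reciprocal lattice vector. Lattice
translations change the coordinate $s(\vec r)=\hat e\cdot\vec r$ by the multiples of a length
$\ell_0$, and $s$ is defined modulo $\ell=L\ell_0$. The letters $c$ and $C$ denote positive constants
that do not depend on $L$.

We write the Hamiltonian as
\begin{equation}
\mathcal H=\mathcal V-\sum_\alpha\mathcal T_\alpha .
\end{equation}
Here $\mathcal V$ is a sum of terms that are diagonal in the occupation numbers $n_{\vec r\zeta}$,
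and each $\mathcal T_\alpha$ changes these numbers by definite amounts
$\delta n^\alpha_{\vec r\zeta}$. The list of the $\mathcal T_\alpha$ is closed under taking adjoints.
Every term has a support of diameter at most $R$ and is even in the fermion operators, if there are
any. Each site belongs to a bounded number of terms. Except in Sec.~\ref{Phase}, the Hilbert space
has finite dimension, because either the occupations are bounded or a conserved total mass is fixed.

To each $\mathcal T_\alpha$ we attach a point $\vec r_\alpha$ in the convex hull of its support,
where we consider that particles are created or converted. We use the same point for the adjoint,
and translated points for translated terms. A \textit{profile} is a bounded $\ell$-periodic function
$f(s)$. The weighted displacement of species $\zeta$ produced by $\mathcal T_\alpha$ is
\begin{equation}
x^f_{\alpha\zeta}=\sum_{\vec r}\delta n^\alpha_{\vec r\zeta}\int_{s(\vec r_\alpha)}^{s(\vec r)}f(s)\,ds ,
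\label{x}
\end{equation}
where the integral follows the short segment. For a hop this is the integral of $f$ along the hop.
For an on-site conversion it is zero.

\subsection{General expression}
Let $f$ and $g$ be two profiles, and let $u$ and $v$ be vectors in species space. The vector
potential $u_\zeta f+v_\zeta g$ along $\hat e$ gives the Hamiltonian
\begin{equation}
\mathcal H(u,v)=\mathcal V-\sum_\alpha e^{iu\cdot x^f_\alpha+iv\cdot x^g_\alpha}\,\mathcal T_\alpha .
\end{equation}
Expanding in the $\mathcal T_\alpha$ turns the partition function $\mathcal Z(u,v)$ into a sum over
closed histories. A history consists of an occupation state and a time-ordered list of events
$\alpha$ in $[0,\beta)$ that leads back to this state. At $u=v=0$, its weight is the product of the
matrix elements of the events times $\exp(-\int\mathcal V\,d\tau)$.

Let $X^f$ be the sum of $x^f_\alpha$ over the events of a history. Then
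$\mathcal Z(u,v)=\mathcal Z(0,0)\langle e^{iu\cdot X^f+iv\cdot X^g}\rangle$, where the average
includes the signs or phases of the weights. With
$\langle A;B\rangle=\langle AB\rangle-\langle A\rangle\langle B\rangle$, the free energy
$F=-\beta^{-1}\ln\mathcal Z$ satisfies
\begin{equation}
\Gamma^{\zeta\xi}[f,g]\equiv\frac1\Omega\frac{\partial^2F}{\partial u_\zeta\partial v_\xi}\bigg|_{0}
=\frac{\langle X^f_\zeta;X^g_\xi\rangle}{\beta\Omega}.
\label{Gamma}
\end{equation}
We denote by $S=\Gamma[1,1]$ the response to uniform fields. It is the covariance of the
pseudo-winding numbers, up to normalization.

The thought experiment corresponds to two slabs. Let $f_1=4$ for $0\le s\le\ell/4$ and $f_2=4$ for
$\ell/2\le s\le3\ell/4$, with both profiles zero elsewhere. Each has mean value one. We define
\begin{equation}
\boxed{\;D^{\zeta\xi}=\Gamma^{\zeta\xi}[f_1,f_2]=\frac{\langle X^{f_1}_\zeta;X^{f_2}_\xi\rangle}{\beta\Omega}\;}
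\label{D}
\end{equation}
For particles of masses $m_\zeta$, the superfluid density tensor is
$\rho_s^{\zeta\xi}=m_\zeta m_\xi D^{\zeta\xi}$.

When $\ell>4R$, no term of $\mathcal H(u,v)$ depends on both $u$ and $v$. In terms of the current
operators $\mathcal J^f_\zeta=-i\sum_\alpha x^f_{\alpha\zeta}\mathcal T_\alpha$, Eq.~(\ref{D}) then
reads
\begin{equation}
D^{\zeta\xi}=-\frac1\Omega\int_0^\beta\big\langle e^{\tau\mathcal H}\mathcal J^{f_1}_\zeta e^{-\tau\mathcal H};\mathcal J^{f_2}_\xi\big\rangle\,d\tau .
\label{Kubo}
\end{equation}

\subsection{Relationship with the winding number}
A vector $q$ defines a conserved charge if $\sum_{\vec r}q\cdot\delta n^\alpha_{\vec r}=0$ for all
$\alpha$. Let $f$ have mean value one, so that $f-1$ has a periodic primitive $\varphi$. In
Eq.~(\ref{x}) the contribution of $\vec r_\alpha$ cancels, and
\begin{equation}
q\cdot(x^f_\alpha-x^1_\alpha)=\sum_{\vec r}\varphi\big(s(\vec r)\big)\,q\cdot\delta n^\alpha_{\vec r}.
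\end{equation}
The right-hand side is the change of $\sum_{\vec r}\varphi(s(\vec r))\,q\cdot n_{\vec r}$ during the
event. Its sum over a closed history is zero, so $q\cdot X^f=q\cdot X^1$ in every history.

The same argument applies to $f=\ell\,\delta(s-s_0)$ with generic $s_0$. It identifies the common
value as $\ell W_q$, where $W_q$ is the net charge that crosses the section $s=s_0$. For any two
conserved charges we obtain
\begin{equation}
q\cdot Dq'=q\cdot Sq'=\frac{\ell^2}{\beta\Omega}\langle W_q;W_{q'}\rangle .
\label{Winding}
\end{equation}
This is the formula of Pollock and Ceperley. The argument uses only the closure of the histories. It
therefore also applies in continuous space, where $X^f_\zeta$ is the integral of $f\,ds$ along the
worldline segments of species $\zeta$.

If $\mathcal H$ is translation invariant, we may average $f_1$ over lattice translations in
$\langle X^{f_1}_\zeta;W_q\rangle$. For $L$ divisible by four this average is the constant profile,
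so $Dq=Sq$. The tensors $D$ and $S$ can thus differ only in directions that are not conserved.

Equation~(\ref{Winding}) covers the square-lattice model of Ref.~\cite{Rousseau} with first- and
second-neighbor hoppings $t,\lambda>0$. At density $\tilde\rho$ per site, dropping the negative
current-current term from $S$ gives
$0\le D\le\Omega^{-1}\sum_\alpha(x^1_\alpha)^2\langle\mathcal T_\alpha\rangle\le(2t+4\lambda)\tilde\rho$.
Hence $D$ divided by the inverse band mass $2t+4\lambda$ lies in $[0,\tilde\rho]$. The excess of the
winding estimator over the density found in that reference results from dividing by $2t$.

\subsection{Relationship with the longitudinal response}
Consider a translation-invariant hypercubic lattice of unit spacing, with $\hat e$ along an axis,
first-neighbor hopping, on-site conversions, and $L>4$. Then $\mathcal J^f=\sum_jf(j)\,\mathcal I_j$,
where $\mathcal I_j$ is the current through the $j$th layer of bonds and $f(j)$ stands for the
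integral of $f$ over such a bond. For $k=2\pi n/L$ with $-L/2<n\le L/2$, we define
\begin{equation}
\hat f(k)=\frac1L\sum_je^{-ikj}f(j),\qquad
\Lambda^{\zeta\xi}(k)=\frac1\Omega\sum_{j,j'}e^{-ik(j-j')}\int_0^\beta\langle\mathcal I_{j\zeta}(\tau);\mathcal I_{j'\xi}\rangle\,d\tau ,
\end{equation}
and $a_k=-\hat f_1(k)^*\hat f_2(k)$. Equation~(\ref{Kubo}) becomes $D=\sum_ka_k\Lambda(k)$. We have
$a_0=-1$, and $\sum_ka_k=0$ because the slabs are disjoint. Therefore
\begin{equation}
D=\sum_{k\ne0}a_k\big[\Lambda(k)-\Lambda(0)\big],\qquad
\sum_{k\neq0}a_k=1,\qquad |a_k|\le\frac4{n^2}.
\label{Fourier}
\end{equation}
The last bound follows from a summation by parts, since each profile has total variation at most $8$.

Suppose that $\Lambda$ is uniformly bounded and that $\Lambda(2\pi n/L)-\Lambda(0)$ has the same limit
for every fixed $n\ne0$. Then $D$ converges to this limit, whatever the widths of the slabs. For
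conserved particles, the sum rule equates $\Lambda(k\neq0)$ with the diamagnetic term, and $D=S$.
Using $S$ for other species amounts to assuming a sum rule that they do not obey.

\section{The superfluid density in normal phases}
In this section the occupations and the norms of the local terms are bounded uniformly in $L$. No
assumption is made on the signs of the matrix elements.

\subsection{High temperature}
We use the grand-canonical ensemble, with the chemical potentials included in $\mathcal V$. We let
$u_\zeta$ and $v_\xi$ be complex, in discs of fixed radius on which all the phase factors have modulus
at most two. Then $\mathcal H(u,v)$ is a sum of local terms $h_i$ of norm at most some $J$, each of
which overlaps a bounded number of others.

Let tr be the normalized trace. For a set $G$ of terms, define
\begin{equation}
w(G)=\sum_{G'\subset G}(-1)^{|G\setminus G'|}\,\mathrm{tr}\exp\Big(-\beta\sum_{i\in G'}h_i\Big),
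\end{equation}
so that $\mathrm{tr}\,e^{-\beta\mathcal H(u,v)}=\sum_Gw(G)$. The weight $w(G)$ factorizes over the
connected components of $G$. It collects the Taylor monomials in which every term of $G$ appears, so
$|w(G)|\le(e^{\beta J}-1)^{|G|}$.

At most $C^n$ connected sets of $n$ terms contain a given term. The convergence criterion of
Koteck\'y and Preiss~\cite{KP} therefore holds for $\beta\le\beta_0$, with $\beta_0$ independent of
$L$. It expresses $\ln\mathcal Z(u,v)$, up to a constant, as a sum over connected clusters. The
contribution of a cluster is analytic and depends only on the terms that it contains. The suprema of
these contributions over the discs, summed over the clusters of size $n$ that contain a given term,
are at most $Ce^{-n}$. By Cauchy's estimate, the mixed derivatives in Eq.~(\ref{Gamma}) obey a bound of
the same form.

A cluster of size $n$ extends over a length at most $nR$. It can depend on the fields in both slabs
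only if $n\ge\ell/4R$. Summing over such clusters, we get
\begin{equation}
|D^{\zeta\xi}|\le C\beta^{-1}e^{-cL}\qquad(\beta\le\beta_0).
\label{HighT}
\end{equation}

The expansion also shows what happens when the profiles overlap. Let $\mathcal H$ be translation
invariant, and let $f$ and $g$ be fixed step functions of $s/\ell$. A cluster that meets no
discontinuity contributes $f(s)g(s)$ times its contribution to $S$. Among the translates of a cluster
of size $n$, only a fraction $O(n/L)$ meet a discontinuity. Denoting the mean over a period by a bar,
we find at fixed $\beta\le\beta_0$
\begin{equation}
\Gamma[f,g]=\overline{fg}\;S+O(1/L).
\label{Overlap}
\end{equation}

\subsection{Gapped ground states}
Suppose that $\mathcal H$ has a nondegenerate ground state $|0\rangle$, possibly within a sector of
fixed conserved charges. We take $\beta\to\infty$ at fixed $L$, and we denote the excitation energies
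by $E_n$. Let $v$ be a vector in species space, and set $\mathcal A=\mathcal J^{f_1}_\zeta$ and
$\mathcal B=v\cdot\mathcal J^{f_2}$. We assume that
\begin{equation}
\langle n|\mathcal B|0\rangle=0\quad\text{whenever}\quad0<E_n<\Delta,
\label{Selective}
\end{equation}
with $\Delta>0$ independent of $L$. In a gapped phase this holds for every $v$.

We use a filter of the kind employed in quasi-adiabatic continuation~\cite{Filter}. Let $\chi(E)$ be
a smooth odd function equal to $1/E$ for $|E|\ge\Delta$. The difference $\chi(E)-E/(E^2+1)$ and all
its derivatives are integrable, and $E/(E^2+1)$ is the Fourier transform of
$\mathrm{sgn}(t)e^{-|t|}/2i$. Hence $\chi(E)=\int\tilde\chi(t)e^{iEt}dt$, where $\tilde\chi$ is
bounded and decays faster than any power. Equations~(\ref{Kubo}) and (\ref{Selective}) give
\begin{equation}
-\Omega\,(Dv)_\zeta
=\sum_{n\ne0}\frac{\langle0|\mathcal A|n\rangle\langle n|\mathcal B|0\rangle+\text{c.c.}}{E_n}
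=\int\tilde\chi(t)\,\langle0|[\mathcal A,e^{it\mathcal H}\mathcal Be^{-it\mathcal H}]|0\rangle\,dt .
\end{equation}
The supports of $\mathcal A$ and $\mathcal B$ are at least $\ell/4-2R$ apart. The Lieb-Robinson
bound~\cite{LR} limits the norm of the commutator to $CL^{2d}\min(1,e^{C|t|-cL})$. For $|t|\le cL/2C$
this is exponentially small in $L$, and for larger times we use the decay of $\tilde\chi$. As a result,
\begin{equation}
Dv=O(L^{-n})\quad\text{for every }n .
\label{Gap}
\end{equation}
In a gapped phase the whole tensor vanishes. For conserved charges this is a known consequence of
the insensitivity of gapped systems to a twist~\cite{Watanabe}.

\section{Lower bound on generalized winding numbers}
One might hope to keep the form of the Pollock-Ceperley formula by redefining the winding number. We
examine all quantities of the form
\begin{equation}
Y=\sum_\alpha y_\alpha N_\alpha ,
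\label{Y}
\end{equation}
where $N_\alpha$ counts the events $\alpha$ in a history and the $y_\alpha$ are arbitrary real numbers.
In this section the particles are bosons, $\mathcal H$ is translation invariant, and the
$\mathcal T_\alpha$ have non-negative matrix elements. The histories then form a probability space.

\subsection{Local cycles}
A \textit{local cycle} consists of a finite set of sites $B$, an occupation state $\eta$ on $B$, and
terms $\alpha_1,\dots,\alpha_n$ supported in $B$ such that
\begin{equation}
\mathcal T_{\alpha_n}\cdots\mathcal T_{\alpha_1}|\eta\rangle=A|\eta\rangle,\qquad A>0 .
\end{equation}
We also require $B$ to contain the support of every term of $\mathcal V$ that overlaps one of the
$\mathcal T_{\alpha_j}$. The changes of $\mathcal V$ along the cycle then depend only on $\eta$. Let
$E\ge0$ bound the excess of $\mathcal V$ over its initial value.

The displacement of the cycle is $\delta=\sum_jx^1_{\alpha_j}$. Its translate by a lattice vector
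$\vec b$ contributes $y(\vec b)=\sum_jy_{\alpha_j+\vec b}$ to $Y$. Let $p>0$ be a lower bound on the
equilibrium probability of $\eta$. Let $\nu$ be an upper bound on the sum of
$\langle\mathcal T_\alpha\rangle$ over the terms that meet $B$. We choose any
$0<\tau\le\min(\beta,p/2\nu)$, and we set
\begin{equation}
\gamma=\frac{A\tau^ne^{-\tau E}}{n!},\qquad
\kappa=\frac{p}{4\tau|B|^2}\,\frac{\gamma}{1+\gamma}.
\end{equation}

\subsection{Contribution of the cycles to the variance}
We bound the variance by conditioning, as is customary for fluctuations in classical Gibbs states.
At most $|B|^2$ translates of $B$ meet $B$, itself included. The $L^d$ translates can therefore be
divided into $|B|^2$ families of mutually disjoint sets. We keep a family that carries at least a
fraction $|B|^{-2}$ of $\sum_{\vec b}y(\vec b)^2$. We also choose
$\lfloor\beta/\tau\rfloor\ge\beta/2\tau$ disjoint time intervals of length $\tau$. A \textit{block} is
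the product of a set of the family and one of these intervals.

Consider a block that starts in the state $\eta$. We call it \textit{quiet} if no event meets it. We
call it \textit{active} if the events that meet it are exactly those of the translated cycle, in
their order. The mean number of events $\alpha$ per unit time is $\langle\mathcal T_\alpha\rangle$, so
every block satisfies
\begin{equation}
\mathrm{Prob}(\text{quiet})\ge p-\nu\tau\ge p/2 .
\label{Quiet}
\end{equation}

Given a history $\omega$, we erase the events of all its active blocks. The result is an admissible
history $\omega'$. Erasing or inserting a cycle does not affect the status of any other block,
because the cycle acts inside its own block and restores $\eta$. The histories that lead to $\omega'$
are thus obtained by inserting the cycle, at arbitrary ordered times, in any subset of the quiet
blocks of $\omega'$.

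An insertion changes no other matrix element, since no other event meets the block. It multiplies the
weight by $A\exp(-\int\delta\mathcal V\,d\tau')$, which depends only on the $n$ inserted times. The
integral of this factor over the ordered times is a number $\gamma'\ge\gamma$, the same for all blocks.

It follows that, conditionally on $\omega'$, the quiet blocks of $\omega'$ are independently active
in $\omega$ with probability $\gamma'/(1+\gamma')$. Each adds $y(\vec b)^2\gamma'/(1+\gamma')^2$ to
the conditional variance of $Y$. The probability that a block is quiet in $\omega'$ is $1+\gamma'$
times the probability in Eq.~(\ref{Quiet}). A variance is at least the mean of a conditional variance,
so summing over the blocks gives
\begin{equation}
\boxed{\;\langle Y;Y\rangle\ge\kappa\beta\sum_{\vec b}y(\vec b)^2\;}
\label{NoGo}
\end{equation}
For $Y=u\cdot X^1$ we have $y(\vec b)=u\cdot\delta$, and therefore
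\begin{equation}
u\cdot Su\ge\frac{\kappa}{\Omega_0}(u\cdot\delta)^2 .
\label{Sbound}
\end{equation}

This local contribution is also present inside a superfluid. Let $\phi=\pm1$ on the two halves of the
sample, so that $1+\phi$ and $1-\phi$ describe two slabs of maximal width. Bilinearity gives
$u\cdot(S-\Gamma[1+\phi,1-\phi])u=u\cdot\Gamma[\phi,\phi]u$. For $Y=u\cdot X^\phi$, all but a fraction
$O(1/L)$ of the translates have $y(\vec b)=\pm u\cdot\delta$. Thus $S$ exceeds the response
transmitted between the two halves by at least the right-hand side of Eq.~(\ref{Sbound}), up to a
factor $1-O(1/L)$.

\section{Applications to Hamiltonians with conversion terms}
\subsection{Atoms and molecules}
We consider the Hamiltonian of Ref.~\cite{Rousseau}, on a hypercubic lattice of any dimension:
\begin{align}
\mathcal H={}&-\sum_{\langle i,j\rangle}\big(t_aa_i^\dagger a_j+t_mm_i^\dagger m_j+\text{H.c.}\big)
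+\sigma\sum_i\big(a_i^\dagger a_i^\dagger m_i+\text{H.c.}\big)\nonumber\\
&+\sum_i\Big[\frac{U_{aa}}2n_i^a(n_i^a-1)+\frac{U_{mm}}2n_i^m(n_i^m-1)+U_{am}n_i^an_i^m+\epsilon_mn_i^m\Big].
\label{AM}
\end{align}
We assume $t_a,t_m,U_{aa},U_{mm}>0$, $U_{am}\ge0$, and $\sigma\ne0$. The substitution $m_i\to-m_i$
allows us to take $\sigma<0$, so that all weights are positive.

\subsubsection{Reduction of the earlier expression}
The four estimators of Ref.~\cite{Rousseau}, Sec.~VIII\,C, are written for $d=1$. Each consists of
$\langle X^1_\zeta X^1_\xi\rangle/2t_\zeta\beta L$ and of a conversion term. The latter is proportional
to $\sum_jj\langle X^1_aQ_j\rangle$ or $\sum_jj\langle X^1_mQ_j\rangle$, where $Q_j$ is the net number
of conversions on site $j$.

By translation invariance, $\langle X^1_\zeta Q_j\rangle$ does not depend on $j$. Moreover
$\sum_jQ_j=0$ in every closed history, so $\langle X^1_\zeta Q_j\rangle=0$ and the conversion terms
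vanish. Reflection symmetry gives $\langle X^1_\zeta\rangle=0$. The tensor of that reference is
therefore exactly
\begin{equation}
\tilde\rho_s^{\zeta\xi}=S^{\zeta\xi}/2t_\zeta .
\label{Earlier}
\end{equation}

\subsubsection{A bound that holds in every phase}
Let $M_i=n_i^a+2n_i^m$. We fix the total mass $\sum_iM_i=N$, with $0<\rho_1\le N/L^d\le\rho_2$, and we
let $\beta\ge\beta_1>0$. The constants below may depend on the couplings and on $\rho_1$, $\rho_2$,
and $\beta_1$, but not on $\beta$.

We first bound the occupations. The hopping terms are bounded by $C\sum_iM_i$ and the conversion terms
by $C\sum_iM_i^{3/2}$, so $\mathcal H\ge\sum_i(cM_i^2-C)$. A state with evenly spread atoms shows that
the ground-state energy is at most $CL^d$, and the free energy is not larger. The entropy is at most
the logarithm of the dimension, which is less than $(2L^d+N)\ln2$. Hence
$\langle\mathcal H\rangle\le CL^d$, and by translation invariance
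\begin{equation}
\langle M_i^2\rangle\le C,\qquad\langle\mathcal T_\alpha\rangle\le C .
\end{equation}

Let $B$ be a fixed cube of side at least two with $\rho_1|B|\ge3$, and let $M_B$ be the mass that it
contains. Choose a fixed integer $M_*\ge\langle M_B^2\rangle$. Then
\begin{equation}
3\le\langle M_B\rangle\le1+M_*\,\mathrm{Prob}(2\le M_B\le M_*)+\langle M_B^2\rangle/M_* ,
\end{equation}
so the probability on the right is at least $1/M_*$. There are finitely many states on $B$ with
$2\le M_B\le M_*$. One of them, $\eta$, has a probability bounded below by a constant.

Every such state admits a local cycle. If it contains no molecule, we bring two atoms to one site and
convert them. We then move a molecule to a site whose neighbor along $\hat e$ lies in $B$. Next we
split the molecule, move both atoms to the neighbor, recombine them, and move the molecule back.
Finally we undo the preparatory steps. The displacement is $\delta=(2,-1)$. Only finitely many cycles
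are needed, so $\kappa$ is bounded below, and Eq.~(\ref{Sbound}) gives
\begin{equation}
u\cdot Su\ge c\,(2u_a-u_m)^2\qquad\text{for all large }L\text{ and all }\beta\ge\beta_1 .
\label{AMbound}
\end{equation}
By Eq.~(\ref{Earlier}), $\tilde\rho_s^{aa}$ and $\tilde\rho_s^{mm}$ stay bounded away from zero at
every positive density, including the Mott plateaus. This proves, for all these parameters, that the
objection of Ref.~\cite{ER} applies to the revised estimators too.

No reweighting helps. In Eq.~(\ref{Y}), give the hops any weights whose averages over translations
are $u\cdot x^1_\alpha$, as when crossings of a single section are counted. Give the conversions any
site-dependent weights that change sign under reversal. Our cycles contain as many splittings as
recombinations, so the mean of $y(\vec b)$ is still $2u_a-u_m$. Equation~(\ref{NoGo}) and the
Cauchy-Schwarz inequality then bound $\langle Y;Y\rangle/\beta\Omega$ from below by the right-hand
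side of Eq.~(\ref{AMbound}).

\subsubsection{Comparison of the two tensors}
To compare $S$ and $D$ in one model, we restrict the occupations to $M_i\le M_{\max}$. The constants
above do not depend on $M_{\max}$ once it exceeds $\rho_2+1$, and the cycles remain allowed if
$M_{\max}\ge M_*$. In any phase of this truncated model with a unique gapped ground state, $S$ obeys
Eq.~(\ref{AMbound}) while $D$ vanishes by Eq.~(\ref{Gap}).

The same happens in the grand-canonical ensemble at fixed $\beta\le\beta_0$, for any $M_{\max}\ge2$.
Take for $B$ two neighboring sites, and for $\eta$ one molecule next to an empty site. Write
$\mathcal H=\mathcal H_B+\mathcal H_{\rm out}$, where $\mathcal H_B$ collects the terms that meet $B$,
and let $\Pi$ project on $\eta$. Peierls' inequality gives
$\mathrm{Tr}\,\Pi e^{-\beta\mathcal H}\ge e^{-\beta\|\mathcal H_B\|}\,\mathrm{Tr}_{\rm out}e^{-\beta\mathcal H_{\rm out}}$.
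We also have
$\mathcal Z\le d_Be^{\beta\|\mathcal H_B\|}\,\mathrm{Tr}_{\rm out}e^{-\beta\mathcal H_{\rm out}}$,
where $d_B$ is the number of states on $B$. We may thus take $p=e^{-2\beta\|\mathcal H_B\|}/d_B$ in
Eq.~(\ref{Sbound}), and $S$ does not tend to zero.

Equation~(\ref{Overlap}) now shows that the separation of the slabs is necessary. For non-negative
step profiles, $\Gamma[f,g]$ vanishes in this normal gas \textit{if and only if} the profiles do not
overlap.

\subsection{Two species with a Rabi coupling}
Consider bosons $a$ and $b$ with the same first-neighbor hopping $t>0$. The interactions and the
occupation cutoff depend only on $n_i^a+n_i^b$. To this Hamiltonian $\mathcal H_0$ we add
$-h\sum_i(a_i^\dagger b_i+\text{H.c.})$ with $h>0$. We fix the total number $N$ and work at zero
temperature. If $N_-$ counts the particles in the modes $(a_i-b_i)/\sqrt2$, then
\begin{equation}
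\mathcal H=\mathcal H_0-hN+2hN_-,\qquad[\mathcal H_0,N_-]=0 .
\end{equation}
By the Perron-Frobenius theorem, the ground state is unique and positive in the occupation basis. It
overlaps the non-negative states with $N_-=0$, and hence has $N_-=0$; this is the polarization property
of Ref.~\cite{EL}. Letting $h\to0$ shows that $\mathcal H_0$ also reaches its minimum at $N_-=0$.
Every state with $N_-=1$ therefore has an excitation energy of at least $2h$.

The operator $\mathcal J^{f_2}_a-\mathcal J^{f_2}_b$ maps $N_-=0$ to $N_-=1$. Condition
(\ref{Selective}) holds for $v=(1,-1)$, even if the system is gapless. Equations~(\ref{Gap}) and
(\ref{Winding}) and the symmetry between $a$ and $b$ give
\begin{equation}
D=\frac{D_0}4\begin{pmatrix}1&1\\1&1\end{pmatrix}+O(L^{-n})\quad\text{for every }n,
\end{equation}
where $D_0$ is the stiffness of the corresponding one-species model. An arbitrarily weak conversion
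thus removes the superfluid counterflow.

For a hard-core chain of density $0<\tilde\rho<1$, the mapping to free fermions~\cite{LSM} gives
$D_0\to(2t/\pi)\sin\pi\tilde\rho$, so the limit of $D$ has rank one. The same mapping shows that an
$a$ particle has an empty site on its right with probability at least $\tilde\rho(1-\tilde\rho)/2$ per
site. This particle can advance, convert, step back, and convert again, which is a cycle with
$\delta=(1,-1)$. By Eq.~(\ref{Sbound}), $S$ keeps a second nonzero eigenvalue.

\subsection{Phase Hamiltonian with an arbitrary reaction}
\label{Phase}
Finally, we consider the long-wavelength Hamiltonian of a mixture without vortices, on a hypercubic
lattice:
\begin{equation}
\mathcal H=\sum_i\Big[\frac12n_i\cdot Un_i+\Phi(z\cdot\theta_i)\Big]
+\frac12\sum_{\langle i,j\rangle}(\theta_i-\theta_j)\cdot K(\theta_i-\theta_j).
\label{Hphase}
\end{equation}
The phases $\theta_{i\zeta}$ are real and conjugate to $n_{i\zeta}$, and the matrices $U$ and $K$ are
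positive definite. The term $\Phi(\phi)=-h\cos\phi$ describes a reaction that changes the populations
by the integer vector $\pm z\neq0$. We regularize the uniform mode by adding
$\frac\epsilon2\sum_i\theta_i\cdot K\theta_i$, and we let $\epsilon\to0$ at fixed $L$; any limit point
may be used.

The vector potentials are subtracted from the phase differences along $\hat e$. We define $\Gamma$ by
the derivative in Eq.~(\ref{Gamma}), and Eq.~(\ref{Fourier}) still holds. The phase differences sum to
zero around the ring, so $\Lambda(0)=0$ and $S=K$, whatever the reaction.

\subsubsection{Exact form of the tensor}
Let $\bar\theta_k$ be the normalized Fourier component, with wave vector $k\hat e$, of the
imaginary-time average of $\theta$. With $\lambda_k=2-2\cos k$, we have
$\Lambda(k)=\beta\lambda_kK\langle\bar\theta_k\bar\theta_k^\dagger\rangle K$. We define
\begin{equation}
\phi=z\cdot\theta,\qquad K_\phi=(z\cdot K^{-1}z)^{-1},\qquad\theta'=\bar\theta-K_\phi K^{-1}z\,\bar\phi .
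\end{equation}
At $\Phi=0$ the path integral is Gaussian. The component $\bar\theta_k$ has covariance
$K^{-1}/\beta(\lambda_k+\epsilon)$ and is independent of the nonzero Matsubara modes. The field
$\theta'$ is uncorrelated with $\bar\phi$, and is therefore independent of the whole path $\phi(\tau)$.

Since $\Phi$ depends only on $\phi$, it changes neither this independence nor the law of $\theta'$.
For $k\ne0$ and $\epsilon\to0$ we obtain $\Lambda(k)=K-(1-y_k)K_\phi zz^T$, with
$y_k=\beta K_\phi\lambda_k\langle|\bar\phi_k|^2\rangle$. Equation~(\ref{Fourier}) leads to
\begin{equation}
D=K-(1-y)\frac{zz^T}{z\cdot K^{-1}z},\qquad y=\sum_{k\ne0}a_ky_k .
\label{Dphase}
\end{equation}

\subsubsection{Locked phases}
When the reaction locks $\phi$, it is usually modeled by $\Phi=h\phi^2/2$ with $h>0$. In that model
$y_k=K_\phi\lambda_k/(K_\phi\lambda_k+h)$. The bound on $a_k$ and dominated convergence give $y\to0$.
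The limit of $D$ annihilates $K^{-1}z$, and its rank is the number of conserved charges. For atoms and
molecules, $z=(2,-1)$, and a diagonal $K$ gives
\begin{equation}
D\to\frac1{K_a+4K_m}\begin{pmatrix}K_a^2&2K_aK_m\\2K_aK_m&4K_m^2\end{pmatrix}.
\end{equation}
This describes a single superflow that is shared by the two species.

\subsubsection{Superfluidity without a conserved particle number}
We now take $d=2$ and $\Phi=-h\cos\phi$, with any $h\ge0$. A reaction of high order is expected to be
irrelevant at long distances~\cite{JKKN}. We show that $D$ detects this, by comparison with the
discrete Gaussian model.

The comparison uses Ginibre's duplication argument~\cite{Ginibre}. Let $\phi$ and $\phi'$ be
independent copies of a centered Gaussian field. Then $\phi_\pm=(\phi\pm\phi')/2$ are independent and
identically distributed. For a real linear functional $l$, write $l_\pm=l(\phi_\pm)$. We have
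\begin{gather}
l(\phi)^2-l(\phi')^2=4l_+l_-,\nonumber\\
\cos l(\phi)-\cos l(\phi')=-2\sin l_+\sin l_-,\qquad
\cos l(\phi)+\cos l(\phi')=2\cos l_+\cos l_- .
\end{gather}
By the last identity, the product of the weights $\exp(h\sum_i\int\cos\phi_i\,d\tau)$ of the two copies
is a superposition of terms $G(\phi_+)G(\phi_-)$ with positive coefficients. The Gaussian average of
any such product is a square. The first two identities then give
$\langle l^2;\cos\tilde l\rangle\le0$ and $\langle l^2;\tilde l^2\rangle\ge0$ in the interacting
measure, for all linear functionals $l$ and $\tilde l$.

Consequently $y_k$ cannot increase when $h$ is increased, or when a positive quadratic term is added
to the action. Comparison with $h=0$ gives $0\le y_k\le1$. For a lower bound, we add
$\mu\sum_i\int(\phi_i-\bar\phi_i)^2d\tau$ and let $\mu\to\infty$, which makes $\phi$ static. We then
let $h\to\infty$, which confines $\phi_i$ to $2\pi\mathbb Z$. Thus $y_k$ is at least its value in the
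model with weight
\begin{equation}
\exp\Big[-\frac b2\sum_{\langle i,j\rangle}(\phi_i-\phi_j)^2\Big],\qquad\phi_i\in2\pi\mathbb Z,\qquad b=\beta K_\phi .
\label{DG}
\end{equation}
In this model, removing the regulator is equivalent to pinning one site (Ref.~\cite{BPR}, Lemma 2.1).

Fr\"ohlich and Spencer~\cite{FS} proved that the model (\ref{DG}) is rough at small $b$. We use the
sharper result of Bauerschmidt, Park, and Rodriguez (Ref.~\cite{BPR}, Theorem 1.1). It provides
$b_*>0$ and an integer $L_*$ with the following property. For $b\le b_*$, on tori of side $L=L_*^j$
with $j\to\infty$, the Laplace transform of the field averaged against any smooth test function of
zero mean converges to that of a massless Gaussian field. The stiffness $b_{\rm eff}$ of this field
satisfies $b/b_{\rm eff}=1+O(e^{-c/b})$.

Convergence of Laplace transforms implies convergence of second moments. Taking sines and cosines as
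test functions, we get $\liminf y_k\ge1-Ce^{-c/b}$ for $k=2\pi n/L$ and each fixed $n\ne0$. Since
$|1-y|\le\sum_{n\ne0}4n^{-2}(1-y_k)$, we conclude that along these sizes
\begin{equation}
\limsup_{L\to\infty}|1-y|\le Ce^{-c/\beta K_\phi}\qquad(\beta K_\phi\le b_*),
\label{Rough}
\end{equation}
with constants that are independent of $h$ and $U$.

For one species whose particles are created and destroyed in groups of $z$, we have $K_\phi=K/z^2$
and $D=yK$. At any fixed $\beta K$ and any reaction strength, Eq.~(\ref{Rough}) shows that
$\liminf D\ge K/2$ once $z$ is large enough. This Hamiltonian has a nonzero superfluid density although,
for $h>0$, it has no conserved particle number to which a winding number could be assigned.

\section{Conclusion}
The covariance of the worldline displacements in two disjoint slabs extends the winding-number formula
to Hamiltonians with arbitrary local conversions. It agrees with that formula on conserved charges,
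vanishes at high temperature and in gapped phases, and distinguishes reactions that lock the phases
from reactions that leave the superflow intact. The uniform response, to which the atom-molecule
estimators of Ref.~\cite{Rousseau} reduce, contains a contribution from local cycles that persists in
insulators and in the normal gas.

Some questions remain open. We have not shown that $D$ converges, or that it is positive
semidefinite, for every gapless Hamiltonian. In such phases, its independence of the slab widths rests
on the regularity condition stated after Eq.~(\ref{Fourier}). The last example omits vortices, so it
is a realistic description only when $\beta K$ is large and the reaction is of high order. Extending
Eq.~(\ref{Dphase}) to the superfluid phase of the Hamiltonian (\ref{AM}) would be a natural next step.

\end{document}
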